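\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cc}{\mathrm c}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathscr F}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\step}[1]{\smallskip\noindent\textsl{#1}}

\begin{document}

\title{Chemical distance in critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the graph distance $D(0,x)$ in long-range percolation on $\Z^d$ with edge probabilities $1-\exp\{-\beta|x-y|^{-s}\}$, at the critical value of $\beta$ and given that $0$ and $x$ are connected. For $d<s<d+1$ we prove that the distance has the mean-field order $|x|^{s-d}$ if and only if $s<4d/3$. For $s<4d/3$, the ratio $D(0,x)/|x|^{s-d}$ converges in law along every direction, to a limit given by a stable process. At $s=4d/3$ the ratio is smaller than a negative power of $\log|x|$, and for $s>4d/3$ it is smaller than a negative power of $|x|$. In dimension one this covers the whole range $1<s<2$. The proof starts from a subadditive bound between two scales and makes it strict, by showing that few clusters are pivotal and that the others are bypassed by many parallel routes. The existence of a distance exponent for $s>4d/3$ remains open.
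\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and main results}
In long-range percolation on $\Z^d$, each pair of distinct vertices $x,y$ is joined by an edge, independently of all other pairs, with probability
\begin{equation}\label{E:p}
p_{xy}:=1-\exp\{-\beta|x-y|^{-s}\}.
\end{equation}
Here $\beta>0$, $s>d$, and $|\cdot|$ is a fixed norm on $\R^d$. We write $x\lra y$ if some path joins $x$ to $y$. The \emph{chemical distance} $D(x,y)$ is the least number of edges in such a path.

For $d<s<2d$ the model has a percolation threshold $\beta_\cc\in(0,\infty)$ in every dimension~\cite{NS}. Above the threshold, distances in the infinite cluster are polylogarithmic. Biskup~\cite{B1} found the exponent $\Delta=1/\log_2(2d/s)$, and Biskup and Lin~\cite{BL} obtained the sharp form $\phi(r)(\log r)^\Delta$ in a continuum version of the model. These laws come from a dyadic hierarchy of long edges, which needs clusters of positive density. At $\beta_\cc$ all clusters are finite~\cite{Berger} and a different law takes over. That law is the subject of this paper.

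Throughout, we put
\[
\alpha:=s-d.
\]
If a critical cluster were a branching random walk with step distribution proportional to $p_{0x}$, a connection from $0$ to $x$ would take about $|x|^\alpha$ steps. We call this the \emph{mean-field law}. It ignores the loops of the cluster, which may provide shortcuts. Our first result says exactly when they do.

\begin{theorem}\label{thm-1}
Let $d\ge1$, $d<s<d+1$ and $\beta=\beta_\cc$. There is $\epsilon\in(0,\alpha)$ such that the functions
\begin{equation}\label{E:ell}
\bigl(\ell_-(r),\ell_+(r)\bigr):=
\begin{cases}
\bigl(r^\alpha,\ r^\alpha\bigr),&\text{if }s<4d/3,\\[1mm]
\bigl(r^\alpha(\log r)^{-1/2},\ r^\alpha(\log r)^{-\epsilon}\bigr),&\text{if }s=4d/3,\\[1mm]
\bigl(r^{d-s/2},\ r^{\alpha-\epsilon}\bigr),&\text{if }s>4d/3,
\end{cases}
\end{equation}
satisfy
\begin{equation}\label{E:main}
\lim_{A\to\infty}\,\liminf_{|x|\to\infty}\,P\bigl(A^{-1}\ell_-(|x|)\le D(0,x)\le A\,\ell_+(|x|)\,\big|\,0\lra x\bigr)=1.
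\end{equation}
In particular, the mean-field law holds if and only if $s<4d/3$.
\end{theorem}

The main content lies in the upper bounds in the last two cases. In the first case we can go further and identify the limit. Let $f_t$ denote the density at time $t$ of the symmetric $\alpha$-stable process on $\R^d$ with characteristic exponent
\begin{equation}\label{E:psi}
\psi(\xi):=\beta_\cc\int_{\R^d}\bigl(1-\cos(\xi\cdot z)\bigr)|z|^{-s}\dd z.
\end{equation}

\begin{theorem}\label{thm-2}
Let $d\ge1$, $d<s<\min\{d+1,4d/3\}$ and $\beta=\beta_\cc$. There is $\sigma\in(0,\infty)$ such that, if $|x|\to\infty$ and $x/|x|\to\omega$, then for every $t>0$,
\begin{equation}
P\bigl(D(0,x)\le\sigma t|x|^\alpha\,\big|\,0\lra x\bigr)\longrightarrow\frac{\int_0^tf_u(\omega)\dd u}{\int_0^\infty f_u(\omega)\dd u}.
\end{equation}
\end{theorem}

The three regimes are also visible in the expected volume of intrinsic balls,
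\[
N(n):=E\,\#\{x\colon D(0,x)\le n\}.
\]

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm-1} there are $c,C,\epsilon'>0$ such that, for all large $n$,
\[
\begin{array}{rcccll}
cn&\le&N(n)&\le&Cn,&\quad\text{if }s<4d/3,\\[1mm]
cn(\log n)^{\epsilon'}&\le&N(n)&\le&Cn(\log n)^{1/2},&\quad\text{if }s=4d/3,\\[1mm]
cn^{1+\epsilon'}&\le&N(n)&\le&Cn^{2\alpha/(2d-s)},&\quad\text{if }s>4d/3.
\end{array}
\]
\end{corollary}

\subsection{Remarks and open questions}
The value $4d/3$ can be explained as follows. A connection of extent $r$ lies in a cluster of some typical volume $V(r)$. The expected number of edges of length about $r$ between two such clusters is of order $V(r)^2r^{-s}$. Loops therefore occur on infinitely many scales around a typical point of a long connection precisely when
\[
\int^\infty V(r)^2r^{-s}\,\frac{\dd r}r=\infty.
\]
This is the case for $s\ge4d/3$. Our proof shows that the mean-field law is reduced by at least a factor of two each time this integral grows by a fixed amount.

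Loops alone do not shorten a path. A ladder has loops on every scale, and yet its geodesics contain a fixed fraction of its edges. What we need is a large number of routes that run in parallel. We obtain them by taking one route from each of many separate ranges of scales (Lemma~\ref{lemma-parallel}).

The condition $s<d+1$ is no restriction in $d=1$. In $d=2$ it leaves room for all three cases of \eqref{E:ell}, while in $d\ge3$ only the first case occurs. The proof of Theorem~\ref{thm-1} uses this condition only to obtain the estimates in Theorem~\ref{thm-H} and Lemma~\ref{lemma-loc}. The theorem thus holds for every $s\in(d,2d)$ for which those estimates are valid.

For $s>4d/3$ we do not determine the distance exponent, and we do not prove that it exists. The exponents in \eqref{E:ell} differ by less than $\frac32(s-\frac{4d}3)$, so our bounds are close only near the threshold. We expect:

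\begin{conjecture}
For $4d/3<s<d+1$ there is $\zeta\in(d-s/2,\,s-d)$ such that, given $0\lra x$, the variables $D(0,x)/|x|^\zeta$ are tight in $(0,\infty)$.
\end{conjecture}

It would also be interesting to know how this exponent governs the divergence of the constant in the polylogarithmic law as $\beta\downarrow\beta_\cc$.

\subsection{Earlier work and connections}
The result of \cite{BL} was carried over to $\Z^d$, for all but countably many $\beta$, by Biskup and Krieger~\cite{BK}. They also showed that $\phi$ is not constant for large $\beta$. For $s=2d$, the scaling limit of the metric was constructed by Ding, Fan and Huang~\cite{DFH}. These works assume that all nearest-neighbor edges are present.

The volume and the connectivity of critical clusters are now well understood for $s<d+1$, mainly through the work of Hutchcroft \cite{H22,H24,HI,HII,HIII}; see also B\"aumler and Berger~\cite{BB}. The two estimates that we take from this theory are stated in Theorem~\ref{thm-H}. They identify $s=4d/3$ as the threshold for the mean-field behavior of the volume. Field theory predicts the same threshold for distances (Janssen, Oerding, van Wijland and Hilhorst~\cite{JOWH}).

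Intrinsic balls in the mean-field regime were studied by Kozma and Nachmias~\cite{KN} and, for long-range models, by Heydenreich, van der Hofstad and Hulshof~\cite{HHH}. Given Theorem~\ref{thm-H}, the first case of Theorem~\ref{thm-1} is within reach of their methods. Analogues of Theorem~\ref{thm-2} for finite-range percolation in high dimensions are due to Chatterjee, Chinmay, Hanson and Sosoe~\cite{CCHS} and to Blanc-Renaudie and Hutchcroft~\cite{BRH}.

The closest relative of the other two cases is the theorem of Damron, Hanson and Sosoe~\cite{DHS} that, in planar critical percolation, the shortest crossing of a box is polynomially shorter than the lowest one. They too gain from shortcuts on many scales, but their construction relies on planarity. We know of no earlier proof that the mean-field law for distances fails in critical long-range percolation.

Several tools are borrowed. The plan of proving a subadditive bound for a restricted distance, and removing the restriction afterwards, is that of \cite{BL}. The particular cutoff, and the differential equation in the cutoff used in Section~\ref{sec5}, come from \cite{HI}. Lemma~\ref{lemma-loc} follows the method of \cite{DCT} as used in \cite{BB,H24}. Lemma~\ref{lemma-ghost} is a version for distances of inequalities in \cite{H20,V}.

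\subsection{Outline}
Section~\ref{sec2} introduces the restricted distance and proves a subadditive bound that yields the mean-field order as an upper bound. Section~\ref{sec3}, the core of the paper, improves this bound when $s\ge4d/3$. In Section~\ref{sec4} we pass to the full distance and prove Theorem~\ref{thm-1} and Corollary~\ref{cor}. Section~\ref{sec5} proves Theorem~\ref{thm-2}.

\section{Restricted distance}\label{sec2}

From now on $d<s<d+1$ and $\beta=\beta_\cc$. Multiplying the norm by a constant only rescales $\beta$, so we may assume that $|x|\ge1$ for $x\in\Z^d\setminus\{0\}$. Constants $c,C\in(0,\infty)$ depend only on $d$, $s$ and the norm, and may change from line to line. Paths are self-avoiding and may consist of a single vertex. We write $B(x,r)$ for the closed ball in the norm $|\cdot|$, and ``BK'' for the van den Berg--Kesten inequality~\cite{vdBK}.

\subsection{Definition and a priori bounds}
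Let $K$ be the cluster of the origin and let $\tau(x):=P(0\lra x)$. We will use the following known results.

\begin{theorem}[Hutchcroft]\label{thm-H}
For all $x\ne0$,
\begin{equation}\label{E:tau}
c|x|^{\alpha-d}\le\tau(x)\le C|x|^{\alpha-d}.
\end{equation}
For all $n\ge2$,
\begin{equation}\label{E:tail}
P(\#K\ge n)\le
\begin{cases}
Cn^{-1/2},&\text{if }s<4d/3,\\
Cn^{-1/2}(\log n)^{1/4},&\text{if }s=4d/3,\\
Cn^{-(d-\alpha)/(d+\alpha)},&\text{if }s>4d/3.
\end{cases}
\end{equation}
\end{theorem}

The bound \eqref{E:tau} is the main result of \cite{H24}. For $s<4d/3$ it implies the triangle condition, and so the first case of \eqref{E:tail} by \cite{BA}; see also \cite{HI}. The second and third cases are proved in the preprints \cite{HIII} and \cite{HII}, respectively.

For $r\ge\e$, define
\[
V(r):=r^\alpha\ell_-(r).
\]
In the three cases this equals $r^{2\alpha}$, $r^{2\alpha}(\log r)^{-1/2}$ and $r^{s/2}$. Summing \eqref{E:tail} bounds $E(\#K\wedge v)$ by a constant times $v^{1/2}$, $v^{1/2}\log^{1/4}(v+2)$ and $v^{2\alpha/s}$, respectively. Since $2\alpha/s>1/2$ in the third case, there is a constant $C_0$ such that, in all cases,
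\begin{equation}\label{E:vol}
E\bigl(\#K\wedge\eta V(r)\bigr)\le C_0\sqrt\eta\,r^\alpha,\qquad \eta\in(0,1],\ r\ge\e.
\end{equation}
This is the only consequence of \eqref{E:tail} that we need.

We realize the model as follows. Each pair $\{x,y\}$ carries an independent Poisson process of \emph{marks} on $(|x-y|,\infty)$ with intensity $\kappa(t)\dd t$, where
\[
\kappa(t):=\beta s\,t^{-s-1}.
\]
The pair is an edge if it has at least one mark. This happens with probability \eqref{E:p}. For $r\ge1$, let $G_r$ be the graph of pairs having a mark that is at most $r$. Its edges are independent and have length less than $r$, and $G_1$ has no edges. Let $K_r(x)$ be the cluster of $x$ in $G_r$, and let $D_r$ be the graph distance in $G_r$. We call $D_r$ the \emph{restricted distance}. Set
\[
\tau_r(x):=P\bigl(x\in K_r(0)\bigr),\qquad\chi_r:=\sum_x\tau_r(x).
\]

\begin{lemma}\label{lemma-loc}
For all $r\ge1$,
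\begin{equation}\label{E:loc}
\sum_x\tau_r(x)\,\e^{c|x|/r}\le Cr^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let $M\ge1$. For $L\in[Mr,2Mr]$ put
\[
\nu_L(y):=1_{\{|y|>L\}}\sum_{x\colon|x|\le L,\ |x-y|\le r}\tau_r(x)\,p_{xy}.
\]
The set of $L$ with $|x|\le L<|y|$ has length at most $|x-y|$. By \eqref{E:tau} and $\alpha<1$,
\[
\frac1{Mr}\int_{Mr}^{2Mr}\|\nu_L\|_1\dd L\le\frac1{Mr}\sum_{|x|\le2Mr}\tau(x)\sum_{0<|z|\le r}|z|\,p_{0z}\le CM^{\alpha-1}.
\]
Fix $M$ so that this is at most $1/4$, and choose $L$ with $\|\nu_L\|_1\le1/4$. Splitting a path at its first edge that leaves $B(0,L)$ and using BK gives $\tau_r\le\tau_r1_{B(0,L)}+\nu_L*\tau_r$. As $\tau_r\le1$, iteration yields
\[
\tau_r\le\sum_{n\ge0}\nu_L^{*n}*\bigl(\tau_r1_{B(0,L)}\bigr).
\]
The function $\nu_L$ vanishes outside $B(0,3Mr)$. If $\e^{3cM}=2$, the sum in \eqref{E:loc} is therefore at most $\sum_{n\ge0}2^{-n}\cdot2\sum_{|x|\le L}\tau(x)\le Cr^\alpha$.
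\end{proof}

The weight $w_r(x):=1+|x|/r$ satisfies $w_r(x+y)\le w_r(x)w_r(y)$ and decreases in $r$. The quantity that we follow across scales is
\begin{equation}
\DD(r):=E\sum_{x\in K_r(0)}\bigl(1+D_r(0,x)\bigr)w_r(x),
\qquad
\Phi(r):=r^{-2\alpha}\DD(r).
\end{equation}
The mean-field law corresponds to $\Phi$ being bounded away from zero and infinity.

\subsection{Subadditivity bound}
We will cut a connection in $G_R$ into its visits to the clusters of $G_r$.

\begin{definition}
Let $1\le r\le R$ and $a,b\in\Z^d$. An ordered pair $(u,v)$ is an \emph{$r$-passage from $a$ to $b$ in $G_R$} if $v\in K_r(u)$ and $G_R$ contains a path from $a$ to $u$ and a path from $v$ to $b$ such that
\begin{enumerate}
\item the first path meets $K_r(u)$ only at $u$, and the second only at $v$;
\item the two paths have no common vertex outside $K_r(u)$.
\end{enumerate}
The passage is \emph{pivotal} if every path from $a$ to $b$ in $G_R$ meets $K_r(u)$.
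\end{definition}

Let $\Pi_{r,R}(a,b)$ be the set of these passages and $\Pi^*_{r,R}(a,b)$ the set of pivotal ones. Put
\[
\Sigma_{r,R}(a,b):=\sum_{(u,v)\in\Pi_{r,R}(a,b)}\bigl(1+D_r(u,v)\bigr),
\]
and define $\Sigma^*_{r,R}(a,b)$ in the same way using $\Pi^*_{r,R}(a,b)$.

\begin{lemma}\label{lemma-chain}
\begin{enumerate}
\item Let $\pi$ be a path from $a$ to $b$ in $G_R$. There are passages $(u_0,v_0),\dots,(u_m,v_m)$ in $\Pi_{r,R}(a,b)$, formed by vertices of $\pi$, such that $u_0=a$, $v_m=b$, and $v_i$ is adjacent to $u_{i+1}$ in $G_R$ for $i<m$.
\item Let $r\le r'\le R$. If $(a',b')\in\Pi_{r',R}(a,b)$ and $(u,v)\in\Pi_{r,r'}(a',b')$, then $(u,v)\in\Pi_{r,R}(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $u_0:=a$. Let $v_i$ be the last vertex of $\pi$ in $K_r(u_i)$ and, unless $v_i=b$, let $u_{i+1}$ be the next vertex of $\pi$. The clusters $K_r(u_i)$ are distinct. The two paths required for $(u_i,v_i)$ can be run through the earlier and the later clusters, respectively.

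(2) Concatenate the paths that come with the two passages. Those for $(u,v)$ lie inside $K_{r'}(a')$, while those for $(a',b')$ meet this set only at $a'$ and $b'$. Both conditions of the definition are thus inherited.
\end{proof}

Let $\FF_r(u)$ be the $\sigma$-algebra generated by $K_r(u)$ and by the marks in $[1,r]$ on pairs with an endpoint in $K_r(u)$. Given $\FF_r(u)$, all the remaining marks have their original law.

\begin{proposition}[Subadditivity]\label{prop-sub}
Let $1\le r\le R$. Let $F(u,v)\ge0$ be $\FF_r(u)$-measurable, covariant under translations, and zero unless $v\in K_r(u)$. Then
\begin{equation}\label{E:sub}
E\sum_bw_R(b)\sum_{(u,v)\in\Pi_{r,R}(0,b)}F(u,v)\le C(R/r)^{2\alpha}\,E\sum_vF(0,v)\,w_R(v).
\end{equation}
In particular,
\begin{equation}\label{E:Sigma}
\DD(R)\le E\sum_bw_R(b)\,\Sigma_{r,R}(0,b)\le CR^{2\alpha}\Phi(r),
\end{equation}
and so
\begin{equation}\label{E:quasi}
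\Phi(R)\le C\,\Phi(r)\quad\text{and}\quad\Phi(R)\le C.
\end{equation}
\end{proposition}

\begin{proof}
Let $q(z)$ be the probability that the pair $\{0,z\}$ has a mark in $(r,R]$, with $q(0):=0$. Then $q(z)\le\beta(r\vee|z|)^{-s}$, and $q$ vanishes outside $B(0,R)$. Hence
\begin{equation}\label{E:q}
\sum_zq(z)\le Cr^{-\alpha},\qquad\sum_{|z|>Mr}q(z)\le C(Mr)^{-\alpha}\quad(M\ge1).
\end{equation}
By Lemma~\ref{lemma-loc}, the function $\Theta_{r,R}:=1_{\{0\}}+q*\tau_R$ obeys
\begin{equation}\label{E:Theta}
\sum_x\Theta_{r,R}(x)\,w_R(x)\le C(R/r)^\alpha.
\end{equation}

Suppose that $(u,v)\in\Pi_{r,R}(a,b)$ with $u\ne a$ and $v\ne b$. Then there are distinct $y,z\notin K_r(u)$ such that $\{y,u\}$ and $\{v,z\}$ have marks in $(r,R]$, and disjoint paths in $G_R$, avoiding $K_r(u)$, from $a$ to $y$ and from $z$ to $b$. If $u=a$ or $v=b$, the corresponding requirement is dropped. By BK,
\begin{equation}\label{E:pass}
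P\bigl((u,v)\in\Pi_{r,R}(a,b)\,\big|\,\FF_r(u)\bigr)\le\Theta_{r,R}(u-a)\,\Theta_{r,R}(b-v).
\end{equation}
Now \eqref{E:sub} follows from $w_R(b)\le w_R(u)w_R(v-u)w_R(b-v)$ and \eqref{E:Theta}.

Lemma~\ref{lemma-chain}(1) gives $1+D_R(0,b)\le\Sigma_{r,R}(0,b)$ for $b\in K_R(0)$. So \eqref{E:Sigma} is the case $F=1+D_r$ of \eqref{E:sub}. The last bound follows from $\Phi(1)=1$.
\end{proof}

\section{Strict subadditivity}\label{sec3}

In this section $s\ge4d/3$. For $\e\le r\le R$ put
\[
g(r):=V(r)^2r^{-s},\qquad H(r,R):=\int_r^Rg(t)\,\frac{\dd t}t.
\]
Thus $g(r)=1/\log r$ if $s=4d/3$, and $g(r)=1$ if $s>4d/3$. In both cases $g$ is non-increasing and at most one, so that
\begin{equation}\label{E:ratio}
R/r\ge\e^{H(r,R)}.
\end{equation}
Our goal is to replace the constant in \eqref{E:quasi} by one that is smaller than one.

\begin{proposition}\label{prop-strict}
There is $H_*<\infty$ such that $\Phi(R)\le\frac12\Phi(r)$ whenever $r\ge\e$ and $H(r,R)=H_*$. Consequently, for some $\epsilon\in(0,\alpha)$ and all $R\ge\e$,
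\begin{equation}\label{E:decay}
\Phi(R)\le C\e^{-\epsilon H(\e,R)}=
\begin{cases}
C(\log R)^{-\epsilon},&\text{if }s=4d/3,\\
C\e^{\epsilon}R^{-\epsilon},&\text{if }s>4d/3.
\end{cases}
\end{equation}
\end{proposition}

\subsection{Pivotal passages are rare}
For a finite set $S\subset\Z^d$ and $y\notin S$, let $K_R^S(y)$ be the cluster of $y$ in $G_R$ after the vertices of $S$ are deleted. For $y,z\notin S$, put
\[
\Xi_R^S(y,z):=E\bigl[\#K_R^S(y)\,\#K_R^S(z);\ z\notin K_R^S(y)\bigr].
\]
By BK, $\Xi_R^S(y,z)\le\chi_R^2\le CR^{2\alpha}$. The next lemma says that two large clusters starting close to each other rarely stay apart. It is important that the bound is uniform in $S$.

\begin{lemma}\label{lemma-avoid}
For each $\delta>0$ there is $H_1(\delta)<\infty$ with the following property. If $r\ge\e$, $H(r,R)\ge H_1(\delta)$ and $|y-z|\le r$, then
\[
\Xi_R^S(y,z)\le\delta R^{2\alpha}
\]
for every finite $S$ containing neither $y$ nor $z$.
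\end{lemma}

\begin{proof}
We may assume $y\ne z$. Fix $M\ge1$ and $\eta\in(0,1]$, to be chosen at the end. Let $m$ be the largest integer with $(6M)^mr\le R$. We take $H(r,R)$ so large that $m\ge1$. Put $r_j:=(6M)^jr$ for $0\le j<m$ and $r_m:=R$. Since $g$ is non-increasing and at most one,
\begin{equation}\label{E:Gamma}
\Gamma:=\sum_{j=0}^{m-1}g(r_j)\ge\frac{H(r,R)}{\log(6M)}-1.
\end{equation}

\step{STEP 1: Two competing sets.}
We grow sets from $y$ and $z$ while ignoring all edges between them. Start from $Y_{-1}:=\{y\}$ and $Z_{-1}:=\{z\}$. For $j=0,\dots,m$, let
\begin{itemize}
\item $Y_j$ be the set of vertices joined to $Y_{j-1}$ by a path in $G_{r_j}$ that avoids $S\cup Z_{j-1}$;
\item $Z_j$ be the set of vertices joined to $Z_{j-1}$ by a path in $G_{r_j}$ that avoids $S\cup Y_j$.
\end{itemize}
Both sequences increase. The sets $Y_j$ and $Z_j$ are disjoint, and each induces a connected subgraph of $G_{r_j}$. By BK, $E(\#Y_m\#Z_m)\le CR^{2\alpha}$.

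The sets up to stage $j$ are determined by the marks in $[1,r_j]$ on pairs with an endpoint in $Y_j\cup Z_j$. Also, no edge of $G_{r_j}$ leads from $Y_j\cup Z_j$ to a vertex outside $S\cup Y_j\cup Z_j$. Hence, if $a\in Y_m\setminus Y_j$, then some pair with one endpoint in $Y_j$ has a mark in $(r_j,R]$, and its other endpoint is joined to $a$ inside $Y_m\setminus Y_j$. The same holds for $Z_m\setminus Z_j$. These connections are disjoint and use no mark examined up to stage $j$. So BK and \eqref{E:Theta} give
\begin{equation}\label{E:growth}
E\bigl(\#Y_m\#Z_m\,\big|\,(Y_i,Z_i)_{i\le j}\bigr)\le C(R/r_j)^{2\alpha}\,\#Y_j\#Z_j.
\end{equation}

\step{STEP 2: Most stages are good.}
Call a stage $j\in\{0,\dots,m-1\}$ \emph{good} if both $Y_j\cap B(y,Mr_j)$ and $Z_j\cap B(z,Mr_j)$ have at least $\eta V(r_j)$ elements, and \emph{bad} otherwise. If the first of these sets is too small, then
\[
\#Y_j\le\bigl(\#Y_j\wedge\eta V(r_j)\bigr)+\#\bigl(Y_j\setminus B(y,Mr_j)\bigr).
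\]
For $u>0$, the event $\{\#Y_j>u,\ b\in Z_j\}$ implies that $\{\#K_{r_j}(y)>u\}$ and $\{b\in K_{r_j}(z)\}$ occur disjointly. Integrate over $u\le\eta V(r_j)$, sum over $b$, and use BK and \eqref{E:vol}. This gives
\[
E\bigl[\bigl(\#Y_j\wedge\eta V(r_j)\bigr)\#Z_j\bigr]\le C\sqrt\eta\,r_j^{2\alpha}.
\]
Similarly, BK and Lemma~\ref{lemma-loc} give
\[
E\bigl[\#\bigl(Y_j\setminus B(y,Mr_j)\bigr)\#Z_j\bigr]\le CM^{-1}r_j^{2\alpha}.
\]
The same bounds hold with the roles of the two sets exchanged. In view of \eqref{E:growth},
\[
E\bigl[\#Y_m\#Z_m;\ j\text{ is bad}\bigr]\le C(\sqrt\eta+M^{-1})R^{2\alpha}.
\]
Let $\Gamma'$ be the sum of $g(r_j)$ over the bad stages. Markov's inequality yields
\begin{equation}\label{E:bad}
E\bigl[\#Y_m\#Z_m;\ \Gamma'>\Gamma/2\bigr]\le C(\sqrt\eta+M^{-1})R^{2\alpha}.
\end{equation}

\step{STEP 3: The ignored marks.}
Call a mark a \emph{bridge} if, for some $j<m$, it lies in $(r_j,r_{j+1}]$ and belongs to a pair with one endpoint in $Y_j$ and the other in $Z_j$. Stages up to $j$ do not look at such a mark because it exceeds $r_j$. Later stages do not look at it because the pair has an endpoint in each set. So, given the entire sequence $(Y_i,Z_i)_{i\le m}$, the number of bridges is a Poisson variable. Let $W$ be its conditional mean.

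A good stage $j$ provides at least $\eta^2V(r_j)^2$ such pairs of length at most $3Mr_j$. On each of them, the marks in $(3Mr_j,6Mr_j]\subset(r_j,r_{j+1}]$ have mean number $\beta(1-2^{-s})(3Mr_j)^{-s}$. Therefore
\[
W\ge c\,\eta^2M^{-s}(\Gamma-\Gamma').
\]
If $z\notin K_R^S(y)$, then the two sets never obstruct each other. In that case $Y_m=K_R^S(y)$ and $Z_m=K_R^S(z)$, and there is no bridge. Using \eqref{E:bad}, we conclude that
\[
\Xi_R^S(y,z)\le E\bigl[\#Y_m\#Z_m\,\e^{-W}\bigr]\le C\Bigl(\sqrt\eta+M^{-1}+\e^{-c\eta^2M^{-s}\Gamma/2}\Bigr)R^{2\alpha}.
\]
Take $\eta$ small and $M$ large, and then use \eqref{E:Gamma} to make $\Gamma$ large.
\end{proof}

\begin{lemma}\label{lemma-piv}
For each $\delta>0$ there is $H_2(\delta)<\infty$ such that, if $r\ge\e$ and $H(r,R)\ge H_2(\delta)$, then
\[
E\sum_b\Sigma^*_{r,R}(0,b)\le\delta R^{2\alpha}\Phi(r).
\]
\end{lemma}

\begin{proof}
By translation invariance, the left-hand side equals
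\begin{equation}\label{E:shift}
E\sum_{v\in K_r(0)}\bigl(1+D_r(0,v)\bigr)\,n(v),
\end{equation}
where $n(v)$ is the conditional expectation, given $\FF_r(0)$, of the number of pairs $(a,b)$ with $(0,v)\in\Pi^*_{r,R}(a,b)$. Write $S:=K_r(0)$.

By \eqref{E:pass} and \eqref{E:Theta}, the pairs with $a=0$ or $b=v$ contribute at most $C(R/r)^\alpha$ to $n(v)$. For any other pair there are distinct $y,z\notin S$ such that $\{0,y\}$ and $\{v,z\}$ have marks in $(r,R]$, and $a\in K_R^S(y)$ and $b\in K_R^S(z)$. These two clusters are different, because the passage is pivotal. Hence
\[
n(v)\le C(R/r)^\alpha+\sum_{y,z\notin S}q(y)\,q(z-v)\,\Xi_R^S(y,z).
\]

Let $M\ge1$ and $\delta'>0$, and assume that $H(r,R)\ge H_1(\delta')+\log(3M)$. Then $H(3Mr,R)\ge H_1(\delta')$. If $|v|$, $|y|$ and $|z-v|$ are all at most $Mr$, Lemma~\ref{lemma-avoid} gives $\Xi_R^S(y,z)\le\delta'R^{2\alpha}$. For the other terms we use $\Xi^S_R\le CR^{2\alpha}$, the bounds \eqref{E:q}, and $1_{\{|v|>Mr\}}\le w_r(v)/M$. The result is
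\[
n(v)\le C\bigl[(r/R)^\alpha+\delta'+M^{-\alpha}+M^{-1}\bigr](R/r)^{2\alpha}\,w_r(v).
\]
Insert this in \eqref{E:shift}, take $\delta'$ small and $M$ large, and recall \eqref{E:ratio}.
\end{proof}

\subsection{Parallel passages}
The following deterministic lemma converts the absence of pivotal passages into a gain in the distance.

\begin{lemma}\label{lemma-parallel}
Let $k\ge1$ and $1\le r=r_0<r_1<\dots<r_{k+1}=R$. For every $b\in K_R(a)$,
\begin{equation}\label{E:parallel}
1+D_R(a,b)\le\frac1k\,\Sigma_{r,R}(a,b)+\sum_{j=0}^{k-1}\ \sum_{(a',b')\in\Pi_{r_{j+1},R}(a,b)}\Sigma^*_{r_j,r_{j+1}}(a',b').
\end{equation}
\end{lemma}

\begin{proof}
Put $h(x):=D_R(a,x)$ for $x\in K_R(a)$. Say that a pair $(u,v)$ \emph{covers} an integer $t$ if $h(u)\le t\le h(v)$. We record two facts.
\begin{enumerate}
\item[(i)] If $v\in K_{r'}(u)$ with $r'\le R$, then $(u,v)$ covers at most $1+D_{r'}(u,v)$ integers.
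\item[(ii)] Let $r'\le r''\le R$ and suppose that $(a',b')$ covers $t$. Then every path from $a'$ to $b'$ in $G_{r''}$ contains the two vertices of a passage in $\Pi_{r',r''}(a',b')$ that covers $t$.
\end{enumerate}
Both hold because $h$ changes by at most one along an edge of $G_R$. For (ii), take the passages $(u_i,v_i)$ of Lemma~\ref{lemma-chain}(1) and the first $i$ with $h(v_i)\ge t$.

Fix $t\in\{0,\dots,D_R(a,b)\}$ and put $(a_{k+1},b_{k+1}):=(a,b)$. For $j=k,k-1,\dots,0$, use (ii) to choose
\[
(a_j,b_j)\in\Pi_{r_j,r_{j+1}}(a_{j+1},b_{j+1})
\]
that covers $t$. By Lemma~\ref{lemma-chain}(2), $(a_j,b_j)\in\Pi_{r_j,R}(a,b)$ for $j\le k$. The clusters $S_j:=K_{r_j}(a_j)$ increase with $j$.

Suppose first that $(a_j,b_j)\in\Pi^*_{r_j,r_{j+1}}(a_{j+1},b_{j+1})$ for some $j\le k-1$. By (i), the number of $t$ for which this happens is at most the double sum in \eqref{E:parallel}.

Otherwise, for each $j\le k-1$ there is a path in $G_{r_{j+1}}$ from $a_{j+1}$ to $b_{j+1}$ that avoids $S_j$. By (ii), it provides a passage in $\Pi_{r,r_{j+1}}(a_{j+1},b_{j+1})$ that covers $t$ and lies in $S_{j+1}\setminus S_j$. By Lemma~\ref{lemma-chain}(2), this passage belongs to $\Pi_{r,R}(a,b)$. The sets $S_{j+1}\setminus S_j$ are disjoint, so $t$ is covered by at least $k$ different elements of $\Pi_{r,R}(a,b)$. By (i), the number of such $t$ is at most $\Sigma_{r,R}(a,b)/k$.
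\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-strict}]
Let $k\ge1$ and $\delta\in(0,1)$, and put $H_0:=H_2(\delta)\vee\log(1/\delta)$. Given $r\ge\e$, define $r_0:=r$ and $r_1,\dots,r_{k+1}$ by $H(r_j,r_{j+1})=H_0$. Let $R:=r_{k+1}$.

For $j\le k-1$ we have $r_{j+1}/R\le\delta$ by \eqref{E:ratio}, and hence $w_R\le1+\delta w_{r_{j+1}}$. Lemma~\ref{lemma-piv}, \eqref{E:Sigma} and \eqref{E:quasi} now show that
\[
E\sum_v\Sigma^*_{r_j,r_{j+1}}(0,v)\,w_R(v)\le C\delta\,r_{j+1}^{2\alpha}\Phi(r_j)\le C\delta\,r_{j+1}^{2\alpha}\Phi(r).
\]

Take $a=0$ in \eqref{E:parallel}, multiply by $w_R(b)$, sum over $b$ and take expectations. The first term on the right is bounded by \eqref{E:Sigma}. For the $j$-th term of the sum, apply \eqref{E:sub} at the scales $r_{j+1}$ and $R$ with $F:=\Sigma^*_{r_j,r_{j+1}}$. This is allowed because $F(u,v)$ is $\FF_{r_{j+1}}(u)$-measurable. We obtain
\[
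\Phi(R)\le C\bigl(k^{-1}+k\delta\bigr)\Phi(r),
\]
with $C$ independent of $k$ and $\delta$. Choose $k$ and then $\delta$ so that the prefactor is at most $1/2$, and put $H_*:=(k+1)H_0$.

Iterating from $r=\e$, and using \eqref{E:quasi} for the last incomplete step, gives $\Phi(R)\le C\,2^{-\lfloor H(\e,R)/H_*\rfloor}$. This implies \eqref{E:decay}.
\end{proof}

\section{Full distance scaling}\label{sec4}

We return to general $s\in(d,d+1)$. With $\ell_+$ as in \eqref{E:ell}, the bounds \eqref{E:quasi} and \eqref{E:decay} read
\begin{equation}\label{E:Dbound}
\DD(r)\le Cr^\alpha\ell_+(r),\qquad r\ge\e.
\end{equation}
To pass to the full distance between two given points, we look at the scale at which they become connected,
\[
\rho(x):=\inf\{r\ge1\colon x\in K_r(0)\},\qquad x\ne0.
\]
Let $U_r:=\{z\in\Z^d\colon0<|z|<r\}$. If $u-v\in U_r$, then $|x|\le|u|+r+|x-v|$. So Lemma~\ref{lemma-loc} gives
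\begin{equation}\label{E:dom}
\kappa(r)\,(\tau_r*1_{U_r}*\tau_r)(x)\le Cr^{\alpha-d-1}\e^{-c|x|/r},\qquad r\ge1.
\end{equation}

\begin{lemma}\label{lemma-rho}
Let $I_M:=[|x|/M,M|x|]$. Then
\begin{equation}\label{E:rho1}
\lim_{M\to\infty}\,\sup_{x\ne0}\,P\bigl(\rho(x)\notin I_M\,\big|\,0\lra x\bigr)=0.
\end{equation}
Moreover, for each $M\ge1$ there is $C_M<\infty$ such that, for all large $|x|$,
\begin{equation}\label{E:rho2}
E\bigl[D(0,x);\ \rho(x)\in I_M\bigr]\le C_M\,\tau(x)\,\ell_+(|x|).
\end{equation}
\end{lemma}

\begin{proof}
The clusters of each $G_r$ are finite and all marks are distinct, almost surely. So, on $\{0\lra x\}$, the number $\rho(x)$ is a mark on a unique pair $\{u,v\}$. Just before this mark is added, $u$ and $v$ lie in the two distinct clusters of $0$ and $x$. Define
\[
\mathcal E_r(u,v):=\{u\in K_r(0),\ v\in K_r(x),\ x\notin K_r(0)\}.
\]
By the Mecke formula for Poisson processes, for any Borel set $I\subset[1,\infty)$,
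\[
P\bigl(\rho(x)\in I\bigr)=\int_I\kappa(r)\sum_{u-v\in U_r}P\bigl(\mathcal E_r(u,v)\bigr)\dd r.
\]
By BK, the integrand is at most the left-hand side of \eqref{E:dom}. Substitute $r=t|x|$ and note that $t^{\alpha-d-1}\e^{-c/t}$ is integrable on $(0,\infty)$. Together with \eqref{E:tau}, this proves \eqref{E:rho1}.

The same formula bounds the expectation in \eqref{E:rho2} by
\[
\int_{I_M}\kappa(r)\sum_{u,v}E\bigl[D_r(0,u)+1+D_r(v,x);\ \mathcal E_r(u,v)\bigr]\dd r.
\]
Condition on $\FF_r(0)$ for the first two terms in the expectation, and on $\FF_r(x)$ for the third. This shows that the sum is at most $2\DD(r)\chi_r$. Now use \eqref{E:Dbound} and \eqref{E:tau}.
\end{proof}

The lower bounds rest on a general estimate for intrinsic balls.

\begin{lemma}\label{lemma-ghost}
Let $T(v):=E(\#K\wedge v)$ for $v>0$. If $(n+1)T(v)\le v/2$, then $N(n)\le2T(v)$.
\end{lemma}

\begin{proof}
Color each vertex green with probability $1-\e^{-1/v}$, independently of everything else. The probability that $K$ contains a green vertex is
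\[
m:=E\bigl(1-\e^{-\#K/v}\bigr)\le T(v)/v.
\]
Fix $x$. Order all possible paths from $0$ to $x$, first by their number of edges and then by a fixed enumeration. Let $\pi^*$ be the first path whose edges are all present.

Fix a path $\pi$ with at most $n$ edges, and condition on its edges being present. Then $\{\pi^*=\pi\}$ is a decreasing event in the remaining edges. For each vertex $y$ of $\pi$, consider the event that $y$ is not green and is not joined to a green vertex by edges outside $\pi$. This event is decreasing in the edges and in the green set, and has probability at least $1-m$. If it occurs for every $y$, then $K$ has no green vertex. The Harris inequality thus gives
\[
P(\pi^*=\pi,\ K\text{ has no green vertex})\ge(1-m)^{n+1}P(\pi^*=\pi)\ge\tfrac12P(\pi^*=\pi).
\]
Summing over $\pi$ and $x$, we get $\frac12N(n)\le E(\#K\,\e^{-\#K/v})\le T(v)$.
\end{proof}

Taking $v=\eta V(r)$ and using \eqref{E:vol}, we find for $\eta\in(0,1]$ and $r\ge\e$ that
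\begin{equation}\label{E:N}
n+1\le\frac{\sqrt\eta}{2C_0}\,\ell_-(r)\quad\Longrightarrow\quad N(n)\le2C_0\sqrt\eta\,r^\alpha.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
By \eqref{E:rho2} and Markov's inequality,
\[
P\bigl(D(0,x)>A\ell_+(|x|),\ \rho(x)\in I_M\,\big|\,0\lra x\bigr)\le C_M/A
\]
for large $|x|$. Together with \eqref{E:rho1}, this proves the upper bound.

For the lower bound, suppose that $\rho(x)\in I_M$. Then every path from $0$ to $x$ contains an edge with a mark that is at least $|x|/M$. A given pair has such a mark with probability at most $\beta(M/|x|)^s$. Splitting a shortest path at this edge and using BK, we get
\[
P\bigl(D(0,x)\le n,\ \rho(x)\in I_M\bigr)\le\beta M^s|x|^{-s}N(n)^2.
\]
Take $n:=\lfloor\sqrt\eta\,\ell_-(|x|)/(4C_0)\rfloor$. Since $\ell_-(r)\to\infty$, the bound \eqref{E:N} applies with $r=|x|$ once $|x|$ is large. The right-hand side above is then at most $CM^s\eta\,|x|^{2\alpha-s}\le CM^s\eta\,\tau(x)$. Let $\eta\downarrow0$ and then $M\to\infty$, using \eqref{E:rho1} once more.
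\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the upper bounds, use \eqref{E:N} with $\eta=1$ and with $r$ chosen so that $\ell_-(r)=2C_0(n+1)$.

For the lower bounds, fix $A$ so that the probability in \eqref{E:main} is at least $1/2$ for all large $|x|$. Choose $r$ with $A\ell_+(r)=n$. The function $\ell_+$ is eventually increasing, so
\[
N(n)\ge\frac12\sum_{r/2\le|x|\le r}\tau(x)\ge cr^\alpha.
\]
Expressing $r$ in terms of $n$ gives the claim in each case.
\end{proof}

\section{Limit considerations}\label{sec5}

It remains to prove Theorem~\ref{thm-2}. In this section $3\alpha<d$. For $\lambda\ge0$, put
\[
Q_r(x):=E\bigl[\e^{-\lambda D_r(0,x)};\ x\in K_r(0)\bigr].
\]
As $r\to\infty$, this increases to $Q_\infty(x):=E[\e^{-\lambda D(0,x)};\,0\lra x]$. We write $\hat Q_r(k):=\sum_xQ_r(x)\cos(k\cdot x)$, and similarly for other symmetric functions.

\subsection{The flow in the cutoff}

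\begin{lemma}\label{lemma-flow}
The function $r\mapsto Q_r(x)$ is absolutely continuous. For almost every $r$,
\begin{equation}\label{E:flow}
\partial_rQ_r=\kappa(r)\bigl[\e^{-\lambda}\,Q_r*1_{U_r}*Q_r+\mathcal R_r\bigr],
\qquad
|\mathcal R_r|\le\chi_r^3\tau_r^{*2}+3\chi_r^2\tau_r^{*3}.
\end{equation}
Moreover, $\partial_rQ_r(x)$ is non-negative and is at most the left-hand side of \eqref{E:dom}.
\end{lemma}

\begin{proof}
By the Mecke formula, $\partial_rQ_r(x)$ equals $\kappa(r)$ times the sum, over pairs $\{u,v\}$ with $u-v\in U_r$, of the expected increase of $\e^{-\lambda D_r(0,x)}1_{\{x\in K_r(0)\}}$ when that pair is added to $G_r$. An increase requires disjoint paths from $0$ and $x$ to the two endpoints. So BK gives the last claim.

Let $S:=K_r(0)$. Pairs with no endpoint in $S$ contribute nothing. Pairs with both endpoints in $S$ contribute at most
\[
E\bigl[(\#S)^2;\ x\in S\bigr]\le\chi_r^3\tau_r^{*2}(x)+2\chi_r^2\tau_r^{*3}(x),
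\]
by the tree-graph inequality~\cite{AN}. A pair with $u\in S$ and $v\notin S$ contributes, given $\FF_r(0)$,
\[
\e^{-\lambda}\e^{-\lambda D_r(0,u)}Q_r^S(v,x).
\]
Here $Q_r^S(v,x)$ is defined like $Q_r(x-v)$ but with $S$ deleted, and is zero for $v\in S$. Deleting $S$ matters only if some path from $v$ to $x$ meets $S$. Hence, by BK,
\[
0\le Q_r(x-v)-Q_r^S(v,x)\le\sum_{w\in S}\tau_r(w-v)\,\tau_r(x-w).
\]
Sum this over $u\in S$ and all $v$, and take the expectation. The tree-graph inequality gives $E[\#S;\,w\in S]\le\chi_r\tau_r^{*2}(w)$, so the total is at most $\chi_r^2\tau_r^{*3}(x)$.
\end{proof}

For $t>0$, define
\[
\psi_t(\xi):=\int_t^\infty\kappa(u)\,\mathrm{vol}\,B(0,u)\dd u+\int_0^t\kappa(u)\int_{B(0,u)}\bigl(1-\cos(\xi\cdot z)\bigr)\dd z\dd u.
\]

\begin{lemma}\label{lemma-Fourier}
There is $\sigma\in[0,\infty)$ with the following property. Let $t>0$, $\theta\ge0$ and $\xi\in\R^d$, and set $\lambda:=\theta R^{-\alpha}$. Then
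\begin{equation}\label{E:Fourier}
R^{-\alpha}\hat Q_{tR}(\xi/R)\underset{R\to\infty}\longrightarrow\frac1{\sigma\theta+\psi_t(\xi)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:flow}, $\|\mathcal R_r\|_1\le4\chi_r^5$. The case $\lambda=0$ gives
\[
\partial_r(1/\chi_r)=-\kappa(r)\#U_r+O(r^{2\alpha-d-1}).
\]
Since $\chi_r\to\infty$ by \eqref{E:tau}, it follows that
\begin{equation}\label{E:chi}
\frac1{\chi_r}=\int_r^\infty\kappa(u)\#U_u\dd u+O(r^{2\alpha-d}).
\end{equation}
The error is $o(r^{-\alpha})$, so $\chi_r$ is of order $r^\alpha$.

For general $\lambda$ and $k$, put $y(r):=1/\hat Q_r(k)-1/\chi_r$. On any interval where $\hat Q_r(k)\ge c_1r^\alpha$ for a fixed $c_1>0$, equation \eqref{E:flow} gives
\begin{equation}\label{E:y}
y'(r)=\kappa(r)\sum_{z\in U_r}\bigl(1-\e^{-\lambda}\cos(k\cdot z)\bigr)+O(r^{2\alpha-d-1}).
\end{equation}
To find the initial condition, let $\sigma_r:=\chi_r^{-2}E\sum_{x\in K_r(0)}D_r(0,x)$. Applying BK to a shortest path with one or two marked vertices shows that $\sigma_r\le1$ and $E\sum_{x\in K_r(0)}D_r(0,x)^2\le2\chi_r^3$. Lemma~\ref{lemma-loc} gives $\sum_x|x|^2\tau_r(x)\le Cr^{2+\alpha}$. By Taylor's formula, if $\lambda r^\alpha$ and $|k|r$ are small, then $\hat Q_r(k)\ge\chi_r/2$ and
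\begin{equation}\label{E:Taylor}
y(r)=\lambda\sigma_r+O\bigl(\lambda^2r^\alpha+|k|^2r^{2-\alpha}\bigr).
\end{equation}

We first show that $\sigma_r$ converges. Take $k:=0$ and $\lambda:=r^{-\alpha-\gamma}$ with $\gamma:=(d-3\alpha)/2$. Comparing \eqref{E:y} with \eqref{E:Taylor} on $[r,2r]$ gives
\[
\sup_{r\le r'\le2r}|\sigma_{r'}-\sigma_r|\le C(r^{-\gamma}+r^{-\alpha})
\]
for large $r$. This is summable over dyadic $r$, so $\sigma_r$ has a limit $\sigma$.

Now let $\lambda:=\theta R^{-\alpha}$ and $k:=\xi/R$. Put $r_0:=R^{1-\delta}$, with $\delta>0$ so small that $(1-\delta)(d-2\alpha)>\alpha$. By \eqref{E:Taylor}, $y(r_0)=\sigma\lambda+o(R^{-\alpha})$. For $r\in[r_0,tR]$, and as long as $\hat Q_r(k)\ge c_1r^\alpha$, integration of \eqref{E:y} yields
\begin{equation}\label{E:solve}
\frac1{\hat Q_r(k)}=\frac1{\chi_r}+\sigma\lambda+\int_{r_0}^r\kappa(u)\sum_{z\in U_u}\bigl(1-\cos(k\cdot z)\bigr)\dd u+o(R^{-\alpha}).
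\end{equation}
For large $R$, the right-hand side is at most $C_1r^{-\alpha}$, where $C_1$ depends on $t,\theta,\xi$ but not on $c_1$. Choose $c_1$ smaller than $1/(2C_1)$ and such that the condition holds at $r_0$. By continuity, the condition then persists up to $r=tR$. Finally, multiply \eqref{E:solve} at $r=tR$ by $R^\alpha$, use \eqref{E:chi}, and pass from sums to integrals.
\end{proof}

\subsection{The pointwise limit}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Fix $\theta\ge0$ and let $\lambda:=\theta R^{-\alpha}$. The function $\psi_t-\psi_t(0)$ is the exponent of the L\'evy process with jump density $\beta(|z|^{-s}-t^{-s})_+$. It differs from $\psi$ by a bounded function, so this process has transition densities. The right-hand side of \eqref{E:Fourier} is therefore the Fourier transform of a finite, absolutely continuous measure $\mu_t$, namely the resolvent of the process with parameter $\sigma\theta+\psi_t(0)$. By L\'evy's continuity theorem,
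\[
R^{-\alpha}\sum_xQ_{tR}(x)\,\delta_{x/R}\longrightarrow\mu_t\quad\text{weakly}.
\]

Let $R\to\infty$ and $x/R\to\omega\ne0$. Since $\mu_t*\mu_t$ charges neither points nor spheres,
\[
R^{-2\alpha}(Q_{tR}*1_{U_{tR}}*Q_{tR})(x)\longrightarrow(\mu_t*\mu_t)\bigl(B(\omega,t)\bigr).
\]
By \eqref{E:tau} and $3\alpha<d$, we have $\tau^{*j}(x)\le C|x|^{j\alpha-d}$ for $j=2,3$. Hence $\mathcal R_{tR}(x)=O(R^{5\alpha-d})=o(R^{2\alpha})$ for each fixed $t$. Integrate \eqref{E:flow} over $r=tR$, with \eqref{E:dom} providing a dominating function. This gives
\begin{equation}\label{E:limit}
R^{d-\alpha}Q_\infty(x)\longrightarrow\Lambda_\theta(\omega):=\int_0^\infty\kappa(t)\,(\mu_t*\mu_t)\bigl(B(\omega,t)\bigr)\dd t.
\end{equation}
The same domination shows that $\Lambda_\theta$ is continuous on $\R^d\setminus\{0\}$. By \eqref{E:tau}, $\Lambda_0$ is positive. Taking $R:=|x|$, we conclude that
\begin{equation}\label{E:Laplace}
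E\bigl(\e^{-\theta D(0,x)/|x|^\alpha}\,\big|\,0\lra x\bigr)\longrightarrow\Lambda_\theta(\omega)/\Lambda_0(\omega).
\end{equation}
If $\sigma$ were zero, this limit would equal one for every $\theta$, contradicting the lower bound in Theorem~\ref{thm-1}. So $\sigma>0$.

It remains to identify $\Lambda_\theta$. We have $\partial_t\psi_t=-\kappa(t)\hat1_{B(0,t)}$, and hence $\partial_t\hat\mu_t=\kappa(t)\hat1_{B(0,t)}\hat\mu_t^2$. Also, $\psi_t\to\infty$ as $t\downarrow0$ and $\psi_t\to\psi$ as $t\to\infty$. For $\theta>0$ it follows that $\Lambda_\theta$ is integrable, with Fourier transform $1/(\sigma\theta+\psi)$. Thus
\[
\Lambda_\theta(\omega)=\int_0^\infty\e^{-\sigma\theta u}f_u(\omega)\dd u
\]
for almost every $\omega$. The standard bound $f_u(z)\le C\min\{u^{-d/\alpha},u|z|^{-s}\}$ shows that the right-hand side is continuous away from the origin, so the identity holds for all $\omega\ne0$. It extends to $\theta=0$ by monotone convergence. The limit in \eqref{E:Laplace} is therefore the Laplace transform of $\sigma$ times a random variable with density proportional to $u\mapsto f_u(\omega)$.
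\end{proof}

\end{document}
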